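\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{{\boldsymbol\rho}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
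\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exponential sorting in cross-diffusion systems]{On exponential sorting in degenerate cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many densities driven by a common pressure and by different drifts, in any space dimension. The pressure is of porous medium type or enforces a height constraint. The free energy is not displacement semiconvex and may have a continuum of critical points. We prove that its minimizing movement scheme nevertheless converges exponentially fast to the segregated global minimizer, provided that the domain and the potentials are convex and the drifts differ by constant vectors. The rate is independent of the time step and of the initial data, which may be mixed or wrongly ordered. No diffusion of the separate densities is added. For arbitrary $C^2$ potentials we show that the scheme can only accumulate at equilibria satisfying a Rayleigh--Taylor stability condition.
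\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded Lipschitz domain $\Om\subset\R^d$, an exponent $m\in(1,\infty]$, potentials $\Phi_1,\dots,\Phi_N\in C^2(\R^d)$ and mobilities $\kappa_1,\dots,\kappa_N>0$. This paper concerns the large time behavior of the system
\begin{equation}\label{eq:PME}
\partial_t\rho^i-\kappa_i\nabla\cdot\big((\nabla p+\nabla\Phi_i)\rho^i\big)=0,\qquad i=1,\dots,N,\tag{PME$_m$}
\end{equation}
with no flux through $\partial\Om$. The densities have masses $M_i>0$. They interact only through their sum $S:=\sum_i\rho^i$, by the pressure law
\begin{equation}\label{eq:law}
p=\frac m{m-1}S^{m-1}\quad\text{if }m<\infty,\qquad\quad p\ge0,\ \ S\le1,\ \ p(1-S)=0\quad\text{if }m=\infty.
\end{equation}
For $m=\infty$ we require $\sum_iM_i\le|\Om|$, and we call the case of equality \emph{saturated}. Formally, \eqref{eq:PME} is the gradient flow, in a product of Wasserstein spaces, of
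\[
\cE(\br):=\int_\Om f(S)\dd x+\sum_i\int_\Om\Phi_i\rho^i\dd x,\qquad \br=(\rho^1,\dots,\rho^N).
\]
Here $f(s)=s^m/(m-1)$ if $m<\infty$, while for $m=\infty$ the function $f$ is $0$ on $[0,1]$ and $+\infty$ elsewhere.

\medskip

Kim and M\'esz\'aros \cite{KM} studied the minimizing movement scheme of $\cE$ for $N=2$. They described its limit in one dimension, for densities which are initially segregated and in the order favored by the drifts. They argued heuristically that wrongly ordered densities have to pass through each other on the way to equilibrium, and they asked what a stable configuration is in higher dimensions.

It is not clear that the right equilibrium is ever reached. Take the saturated case in the unit cube, with $\Phi_1=x_d$ and $\Phi_2=0$. For every set $A\subset(0,1)$ of measure $M_1$, the layered state $\rho^1=\one_A(x_d)$, $\rho^2=1-\rho^1$ is a stationary weak solution with zero dissipation. Such states fill the whole range of energies. Thus weak solutions can jam, and no inequality of \L ojasiewicz type holds at a fixed time.

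\medskip

We show that the scheme does not jam, and that its energy decays as if $\cE$ were uniformly displacement convex. The main result holds under the following hypothesis:
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
\Om\text{ is convex, and }\Phi_i(x)=\Phi(x)-c_i\cdot x\text{ with $\Phi$ convex and $c_1,\dots,c_N\in\R^d$ distinct};\\[2pt]
\text{if $m=\infty$ and $\sum_iM_i<|\Om|$, then }\nabla\Phi_i\neq0\text{ a.e. in }\Om\text{ for every }i.
\end{array}\right.\tag{H}
\end{equation}
It covers fluids of different weights under gravity, crowds walking in different directions, and populations attracted to different points by the potentials $\frac12|x-c_i|^2$. We write $\br^\tau_t$ for the solution of the scheme \eqref{MM} with time step $\tau$. A \emph{continuum limit} is a weak limit, at every time, of such solutions along a sequence $\tau\downarrow0$.

\begin{theorem}[Exponential sorting: Section \ref{sec:exp}]\label{thm:main}
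Let $d,N\ge1$ and $m\in(1,\infty]$, and assume \eqref{hyp}. Then $\cE$ has a unique minimizer $\br_*$, whose components are supported in the cells of a polyhedral partition of $\Om$. There are $C,\gamma>0$, depending only on $\Om$, $m$ and the $M_i,\kappa_i,\Phi_i$, such that
\[
\cE(\br^\tau_t)-\cE(\br_*)\le Ce^{-\gamma t}\big(\cE(\br_0)-\cE(\br_*)\big)\qquad\text{for all }t\ge0,
\]
for every $\tau\in(0,1]$ and every initial datum $\br_0$ of finite energy. The same bound holds for every continuum limit. In both cases each density converges to $\rho^i_*$ exponentially fast in $L^1(\Om)$.
\end{theorem}

For general potentials even a single density can be trapped in a local well. In that generality we identify the possible final states. We call $\br$ a \emph{stable equilibrium} if it has a Lipschitz pressure $p$ obeying \eqref{eq:law} such that, for some $K\ge0$,
\begin{equation}\label{eq:stable}
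\rho^i\nabla(p+\Phi_i)=0\ \text{ a.e. for every }i,\qquad D^2p\ge-KI_d\ \text{ in }\mathcal D'(\Om).
\end{equation}
On a smooth interface with normal $\nu$ pointing from phase $i$ into phase $j$, the second condition is the Rayleigh--Taylor condition $\nabla(\Phi_i-\Phi_j)\cdot\nu\ge0$. For $d=1$ this is a local form of the ordering assumed in \cite{KM}.

\begin{theorem}[Selection of stable equilibria: Section \ref{sec:general}]\label{thm:stable}
Let the domain and the potentials be arbitrary, and let $\br_0$ have finite energy. Every weak accumulation point as $t\to\infty$ of a discrete solution, or of a continuum limit, is a stable equilibrium. Conversely, if $\Om$ is convex, every stable equilibrium is a fixed point of the scheme for small $\tau$.
\end{theorem}

As a consequence, in the radial example of \cite{KM} the densities do exchange their positions when $d\ge2$; see Corollary \ref{cor:curves}.

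\begin{remark}
(a) In the saturated case $\br_*$ is the optimal transport of the Lebesgue measure on $\Om$ to $\sum_iM_i\delta_{c_i}$. So the scheme solves the semi-discrete Monge problem from any initial guess.

(b) We do not prove, and do not need, that continuum limits are unique or solve \eqref{eq:PME}. The rate $\gamma$ comes from a compactness argument. It is not explicit, and we claim no uniformity in $m$ or $N$.
\end{remark}

Let us place these results in the literature. For $d=1$, $N=2$ and finite $m$, weak solutions for general data were constructed by Skrzeczkowski \cite{Skr}; see \cite{ES,MP} for logarithmic and fast diffusion pressures and \cite{SS} for segregated solutions. Weak solutions are not unique \cite{CJSY,EP}. In \cite{CJSY} the Boltzmann entropy is used to show that vanishing viscosity makes two wrongly ordered densities on the line start to mix. Otto \cite{Ott} introduced the saturated two-phase scheme and identified its one-dimensional limit as the entropy solution of a conservation law.

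The saturated scheme is also a relaxation of the flow of Angenent, Haker and Tannenbaum \cite{AHT,Bre}, which is known to converge to the optimal map when it starts near a uniformly monotone one \cite{NN}. The closest work to ours is that of Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS}. They add a linear diffusion to each phase and prove convergence to the minimizer of the regularized energy. They also show that without diffusion, and with a continuum of phases, the scheme has suboptimal fixed points. The finiteness of $N$ is therefore essential in Theorem \ref{thm:main}.

\bigskip

{\it Main difficulties and ideas}

\medskip

Since the dissipation may vanish far from the minimizer, we bound the excess energy by the dissipation over a \emph{time interval} (Proposition \ref{prop:PL}). There are three steps.

First, the scheme satisfies a local inequality for $\sum_i\kappa_i^{-1}\rho^i\log\rho^i$. Where the densities hardly move, it bounds $\Delta p$ from below, and the div-curl lemma then rules out fine laminates. This entropy was combined with the div-curl lemma in \cite{Skr}, in one dimension and for a different purpose.

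Second, at equilibrium $\nabla p$ takes at each point one of finitely many prescribed values. For such functions a lower bound on the Laplacian controls the whole Hessian from below (Lemma \ref{lem:rigid}). Related statements on piecewise harmonic functions in the plane are in \cite{BR,BB}.

Third, an exponential rate needs an estimate which is \emph{linear} in the dissipation $\delta$. We discard a set of mass $O(\delta)$ on which a maximal function of the dissipation is large, in the spirit of the truncation step in \cite{FJM}. At each remaining point the first two steps apply at all scales, uniformly up to the vacuum and the boundary. The errors do not accumulate from scale to scale, because only finitely many slopes are available. It follows that each phase is star-shaped with respect to a ball, up to the discarded set. A trace inequality then gives the linear bound.

\bigskip

{\it Organization of the paper}

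\medskip

Section \ref{sec:scheme} introduces the scheme and its local inequalities. Section \ref{sec:quiet} studies solutions with small dissipation and proves Theorem \ref{thm:stable}. Section \ref{sec:exp} proves Theorem \ref{thm:main}. The analytic tools are collected in Appendix \ref{sec:app}.

\section{The minimizing movement scheme and its local inequalities}\label{sec:scheme}

\subsection{Setting and notation}
Densities are extended by zero outside $\Om$. Constants denoted by $C$ never depend on $\tau\in(0,1]$ or on the initial datum. We set
\[
a:=\frac1{m-1},\qquad \beta(u):=\Big(\frac{m-1}{m}u\Big)^a\ \ (u\ge0),\qquad f^*(u):=\sup_{s\ge0}\big(us-f(s)\big)=\int_0^{u_+}\beta,
\]
with $a=0$ and $\beta\equiv1$ if $m=\infty$. Besides $p$ we use $P:=f^*(p)$, which equals $S^m$ if $m<\infty$ and $p$ if $m=\infty$. In both cases $\nabla P=S\nabla p$.

We fix $\Phi\in C^2(\R^d)$ such that $D^2\Phi\ge0$ and $D^2(\Phi-\Phi_i)\ge0$ in $\Om$ for all $i$. Under \eqref{hyp} it is the function given there, and in general a large multiple of $|x|^2$ will do.

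\subsection{Minimizers and optimality conditions}
Starting from nonnegative densities $\br_0$ with masses $M_i$ and finite energy, we define
\begin{equation}\label{MM}
\br_k:=\argmin_{\br}\Big\{\cE(\br)+\sum_i\frac{W_2^2(\rho^i,\rho^i_{k-1})}{2\tau\kappa_i}\Big\},\tag{MM$_m$}
\end{equation}
where the competitors have the same masses. We set $\br^\tau_t:=\br_k$ for $t\in((k-1)\tau,k\tau]$, and interpolate all other quantities in the same way. Continuum limits exist by the usual compactness argument \cite{AGS}.

The next lemma is essentially contained in \cite{KM} for $N=2$. We give a proof by duality, as in \cite{JKT}.

\begin{lemma}\label{lem:opt}
The minimizer $\br_k$ exists and is unique. There is a Lipschitz and semiconvex function $p_k$ which satisfies \eqref{eq:law} with $S=S_k$, and such that
\[
T^i_k:={\rm id}+\tau\kappa_iv^i_k,\qquad v^i_k:=\nabla(p_k+\Phi_i),
\]
is the optimal map from $\rho^i_k$ to $\rho^i_{k-1}$.
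\end{lemma}

\begin{proof}
Put $\Gamma_i(x,y):=\Phi_i(x)+|x-y|^2/(2\tau\kappa_i)$. For continuous $p\ge0$ on $\overline\Om$ let
\[
Q_ip(y):=\min_{x\in\overline\Om}\{p(x)+\Gamma_i(x,y)\},\qquad \mathcal J(p):=\sum_i\int Q_ip\,\rho^i_{k-1}-\int_\Om f^*(p).
\]
Since $pS\le f(S)+f^*(p)$, the number $\mathcal J(p)$ is a lower bound for the functional in \eqref{MM}. Replacing $p$ by $\max\{0,\max_{i,y}(Q_ip(y)-\Gamma_i(\cdot,y))\}\le p$ does not decrease $\mathcal J$. If $m=\infty$, neither does subtracting $\min p$ beforehand. The resulting functions are uniformly Lipschitz and semiconvex, and $f^*$ is superlinear if $m<\infty$. Hence $\mathcal J$ has a Lipschitz and semiconvex maximizer $p$.

Where $Q_ip$ is differentiable, the minimum defining it is attained at a single point $X_i(y)$. Let $\rho^i:=(X_i)_\#\rho^i_{k-1}$. Differentiating $\mathcal J(p+\e\phi)$ at $\e=0^+$ gives $\int\phi\dd S\le\int\phi\,\beta(p)$ for every continuous $\phi\ge0$, and also for $\phi=-p$. So $S\le\beta(p)$ with equality on $\{p>0\}$, which is \eqref{eq:law}. Consequently $\br$, with the plans induced by the $X_i$, attains the lower bound $\mathcal J(p)$, and every minimizer must use these plans. Finally $\rho^i$ is absolutely continuous, so the first order condition at $x=X_i(y)$ holds $\rho^i$-a.e. It reads $y=T^i_k(x)$.
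\end{proof}

\subsection{Local inequalities}
We record the dissipation at both ends of each displacement, through the density
\[
D_k:=\sum_i\Big(\rho^i_k|v^i_k|^2+(T^i_k)_\#\big(\rho^i_k|v^i_k|^2\big)\Big)\in L^1(\Om).
\]
Using $\br_{k-1}$ as a competitor gives
\begin{equation}\label{eq:energy}
\tau\int_\Om D_k\le C\big(\cE(\br_{k-1})-\cE(\br_k)\big).
\end{equation}
By the definition of $v^i$ we also have, at every step,
\begin{equation}\label{eq:gradP}
\Big|\nabla P+\sum_i\rho^i\nabla\Phi_i\Big|\le\sqrt{SD},\qquad |\nabla P|+S|\nabla p|^2\le C(S+D).
\end{equation}
For $m<\infty$ the last bound controls $|\nabla S^{m-1/2}|^2$. Poincar\'e's inequality and the conservation of mass then yield
\begin{equation}\label{eq:L2m}
\int_\Om S^{2m-1}\le C\Big(1+\int_\Om D\Big).
\end{equation}
Given a reference density $\bar S>0$, we put
\[
H_k:=\sum_i\frac{\rho^i_k}{\kappa_i}\log\frac{\rho^i_k}{\bar S},\qquad L_k:=\sum_i\rho^i_k\Big(1+\log^2\frac{\rho^i_k}{\bar S}\Big).
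\]

\begin{lemma}\label{lem:local}
Let $\vphi$ be a Lipschitz function which vanishes outside an open set $O\subset\R^d$, and put $\mu:=\tau\Lip(\vphi)(\int_OD_k)^{1/2}$. The following hold, with $C$ independent of $O$ and $\bar S$.
\begin{enumerate}
\item $\big|\int\vphi(\rho^i_k-\rho^i_{k-1})\big|\le C\mu\big(\int_OS_k+S_{k-1}\big)^{1/2}$ and $\big|(\int\vphi^2S_k)^{1/2}-(\int\vphi^2S_{k-1})^{1/2}\big|\le C\mu$.
\item If $\vphi\ge0$ has compact support in $\Om$, then
\[
\int\vphi(H_k-H_{k-1})+\tau\int\nabla P_k\cdot\nabla\vphi\le C\tau\int\vphi S_k+C\mu\Big(\int_OL_k+L_{k-1}\Big)^{1/2}.
\]
\item $\Delta P_k\ge-CS_k/\tau$ in $\mathcal D'(\Om)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$ and write $\sigma^i:=\rho^i_{k-1}$. The function $\vphi-\vphi\circ T^i$ vanishes outside $O\cup(T^i)^{-1}(O)$. Hence
\begin{equation}\label{eq:incr}
\sum_i\int|\vphi-\vphi\circ T^i|^2\rho^i\le C\mu^2,
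\end{equation}
and (1) follows from the inequalities of Cauchy--Schwarz and Minkowski.

Let $\Delta_Ap$ be the trace of the Alexandrov Hessian of $p$. By semiconvexity $\Delta_Ap\le\Delta p$ as measures, and $\Delta_Ap=0$ a.e. on $\{p=0\}$. Let $\vphi$ be as in (2). If $\theta\ge0$ is Lipschitz and nondecreasing, then $\int\vphi\,\theta(p)\Delta_Ap\le-\int\theta(p)\nabla p\cdot\nabla\vphi$. Letting $\theta$ increase to $\beta$, we get
\begin{equation}\label{eq:ibp}
\int\vphi\,S\Delta_Ap\le-\int\nabla P\cdot\nabla\vphi.
\end{equation}
The map $T^i$ agrees $\rho^i$-a.e. with the gradient of a convex function. Therefore, $\rho^i$-a.e., its Alexandrov differential is nonnegative and $\rho^i=\sigma^i(T^i)\det DT^i$; see \cite[Theorem 4.4]{McC}. In particular
\[
0\le\tr DT^i=d+\tau\kappa_i(\Delta_Ap+\Delta\Phi_i)\qquad\rho^i\text{-a.e.}
\]
Together with \eqref{eq:ibp} this gives (3).

For (2), put $\psi:=\min\{\vphi,\vphi\circ T^i\}$. Then
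\[
\int\vphi\Big(\rho^i\log\frac{\rho^i}{\bar S}-\sigma^i\log\frac{\sigma^i}{\bar S}\Big)
=\int\rho^i\Big(\psi\log\det DT^i+(\vphi-\psi)\log\frac{\rho^i}{\bar S}-(\vphi\circ T^i-\psi)\log\frac{\sigma^i(T^i)}{\bar S}\Big).
\]
Since $\tr DT^i\ge0$, we have
\[
\psi\log\det DT^i\le\psi(\tr DT^i-d)\le\tau\kappa_i\vphi(\Delta_Ap+\Delta\Phi_i)+d(\vphi-\psi).
\]
The function $\vphi-\psi$ vanishes outside $O$, and $\vphi\circ T^i-\psi$ vanishes outside $(T^i)^{-1}(O)$. By \eqref{eq:incr}, the terms containing these two functions are at most $C\mu(\int_OL_k+L_{k-1})^{1/2}$. We divide by $\kappa_i$, sum over $i$ and use \eqref{eq:ibp}.
\end{proof}

In the saturated case $S\equiv1$, and only the gradient of the pressure matters. From now on, in that case, we drop the sign condition, normalize $\int_\Om p=0$ and put $P=p$.

\section{Solutions with small dissipation in general dimension}\label{sec:quiet}

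\subsection{From the Laplacian to the Hessian}

\begin{lemma}\label{lem:rigid}
Let $W$ be Lipschitz near $0\in\R^d$, with $\Delta W\ge-K$ for some $K\ge0$. Suppose that $\nabla W(x)\in\{\nabla U_1(x),\dots,\nabla U_N(x)\}$ for a.e. $x$, where the $U_i$ are convex and $C^1$. If a quadratic polynomial $\psi$ touches $W$ from above at $0$, then $D^2\psi\ge0$.
\end{lemma}

\begin{proof}
Let $c:=\nabla\psi(0)$, $w:=W-W(0)-c\cdot x$ and $g:=w+K|x|^2$. The function $g$ is subharmonic, $g(0)=0$ and $g\le C|x|^2$. The mean value inequality gives, for small $s$,
\begin{equation}\label{eq:sphere}
\int_{\mathbb S^{d-1}}|g(s\theta)|\dd\theta\le2\int_{\mathbb S^{d-1}}g(s\theta)_+\dd\theta\le Cs^2.
\end{equation}
So $\int_{B_{3r}}|g|\le Cr^{d+2}$. As $g$ is Lipschitz, it follows that $\sup_{B_{2r}}|g|\le Cr^{1+\alpha}$ with $\alpha:=1/(d+1)$. Let $\zeta$ be a standard cutoff between $B_r$ and $B_{2r}$. Since $\Delta g\ge0$ and $\int\zeta\dd(\Delta g)=\int g\Delta\zeta$,
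\[
\int\zeta|\nabla g|^2=\frac12\int g^2\Delta\zeta-\int\zeta g\dd(\Delta g)\le\frac C{r^2}\sup_{B_{2r}}|g|\int_{B_{2r}}|g|\le Cr^{d+1+\alpha}.
\]
This bound on the gradient, and \eqref{eq:sphere}, hold for $w$ as well.

Let $\nabla W(x)=\nabla U_i(x)$, with $x$ near $0$. If $\nabla U_i(0)=c$, then the radial derivative $\partial_rw(x)$ is nonnegative, by the convexity of $U_i$. Otherwise $|\nabla w(x)|$ is bounded away from zero. In both cases $(\partial_rw)_-\le C|\nabla w|^2$. Integrating along rays from radius $\e r$ to radius $r$, we find
\[
\int_{\mathbb S^{d-1}}w(r\theta)_-\dd\theta\le C\e^2r^2+C(\e r)^{1-d}\int_{B_r}|\nabla w|^2\le Cr^2\big(\e^2+\e^{1-d}r^\alpha\big).
\]
On the other hand $w(r\theta)\le\frac{r^2}2D^2\psi\,\theta\cdot\theta$. Letting $r\to0$ and then $\e\to0$ gives $\int(D^2\psi\,\theta\cdot\theta)_-\dd\theta=0$.
\end{proof}

\subsection{Compactness at all scales}
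Take a discrete solution, a time $t_0\ge4$, a point $x_0\in\Om$, a scale $r\in(0,1]$ and a level $\bar p\ge0$. Put $\bar S:=\beta(\bar p+r)$. The associated \emph{rescaling} consists of the following functions of $(t,y)$, where the right-hand sides are evaluated at $(t_0+rt,x_0+ry)$:
\[
\tilde\rho^i:=\frac{\rho^i}{\bar S},\quad \tilde D:=\frac D{\bar S},\quad \tilde p:=\frac{p-\bar p}r,\quad \tilde P:=\frac{P-f^*(\bar p)}{r\bar S},\quad \tilde\Phi_i:=\frac{\Phi_i-\Phi_i(x_0)}r,\quad \tilde\Phi:=\frac{\Phi-\Phi(x_0)}r.
\]
They satisfy \eqref{eq:gradP} and Lemma \ref{lem:local} with the same constants, with time step $\tau/r$ and reference density $1$. If $m<\infty$ and $\vartheta:=r/(\bar p+r)$, then
\begin{equation}\label{eq:resc}
\tilde S=(1-\vartheta+\vartheta\tilde p)^a,\qquad\tilde P=\int_0^{\tilde p}(1-\vartheta+\vartheta s)^a\dd s,\qquad \tilde S^m=(1-\vartheta)^{a+1}+(a+1)\vartheta\tilde P.
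\end{equation}
In the saturated case $\bar p$ may be any real number, $\tilde P:=\tilde p$, and the number $\omega$ below is $\infty$ by definition.

\begin{proposition}\label{prop:compact}
Consider a sequence of rescalings of discrete solutions, and an open set $U\subset\R^d$. Suppose that each ball $B\Subset U$ eventually lies in the rescaled domains, and that along the sequence
\begin{itemize}
\item[(a)] at $t=0$, the integral $\int_B(\tilde S+|\tilde P|)$ is bounded and $\int_B\tilde D\to0$;
\item[(b)] along the terms with $\tau\le r$, $\sup_{|t|<4}\int_B\tilde S$ is bounded and $\int_{-4}^4\int_B\tilde D\to0$.
\end{itemize}
Then, along a subsequence, $\bar p/r\to\omega\in[0,\infty]$, and $\tilde\Phi_i\to\Psi_i$, $\tilde\Phi\to\Psi$ in $C^1_{\rm loc}(U)$. At $t=0$ we have $\tilde p\to\pi$ strongly and $\tilde\rho^i\rightharpoonup\varrho^i$ weakly in $L^1_{\rm loc}(U)$. The limit obeys the rescaled pressure law; in particular $\pi\ge-\omega$, and $\Sigma:=\sum_i\varrho^i$ is positive on $\{\pi>-\omega\}$. Moreover
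\[
\varrho^i\nabla(\pi+\Psi_i)=0\ \text{ a.e. for every }i,\qquad\text{and}\qquad\pi+\Psi\ \text{ is locally convex in }U.
\]
\end{proposition}

\begin{proof}
We drop the tildes and pass to subsequences freely. By a diagonal argument it suffices to work with two balls $B'\Subset B\Subset U$. We may assume that either $\tau\le r$ for all terms, or $\tau>r$ for all terms. In the second case, which we call static, we replace all functions by their values at $t=0$, extended as constants in time. Then (b) holds in both cases. Let $V:=-\sum_i\rho^i\nabla\Phi_i$.

\smallskip

{\it Step 1: the limit at $t=0$.} If $m<\infty$, then \eqref{eq:resc} and \eqref{eq:gradP} give $|\nabla S^{m-1/2}|^2\le C(S+D)$. By the mass bounds, $S^{m-1/2}$ is bounded in $L^2(-4,4;H^1(B))$, and at $t=0$ in $H^1(B)$. If $m=\infty$, then $S\le1$. In either case there is $s>1$ such that
\begin{equation}\label{eq:Ls}
S\text{ and }\nabla P\text{ are bounded in }L^s,\qquad\nabla P-V\to0\text{ in }L^1,
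\end{equation}
both on $(-4,4)\times B$ and on $\{0\}\times B$.

So at $t=0$ we have $\rho^i\rightharpoonup\varrho^i$, and $P\to P_\infty$ in $L^1(B)$ and a.e., where $\nabla P_\infty=-\sum_i\varrho^i\nabla\Psi_i$. The pressure $p$ is a continuous function of $(\vartheta,P)$, up to $\vartheta=0$, and $|p|\le C(1+|P|)$. Hence $p\to\pi$ in $L^1(B)$ and a.e., and the pressure law passes to the limit. For $m<\infty$, \eqref{eq:resc} gives $|\nabla\Sigma^m|\le C\Sigma$, so $\Sigma^{m-1}$ is Lipschitz. Thus for every $m$ the density $\Sigma$ is bounded, and $P_\infty$ and $\pi$ are Lipschitz.

\smallskip

{\it Step 2: nearby times.} By Lemma \ref{lem:local}(1), $\rho^i(t)\to\varrho^i$ in $\mathcal D'(B)$, uniformly for $|t|<3$. If $m<\infty$, the bound on $S^{m-1/2}$ shows that $S$ is uniformly close in $L^1$ to its spatial mollifications. Hence $S\to\Sigma$ in $L^1((-3,3)\times B')$, and then in $L^m$, because $m<2m-1$.

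Put $Z:=(-1,1)\times B'$ and $\hat V:=V\one_{\{S\le1+\sup\Sigma\}}$. For every $m$, the field $\hat V$ is uniformly bounded, $\hat V-V\to0$ in $L^1(Z)$, and both $\hat V$ and $\nabla P$ converge weakly to $\nabla P_\infty$ in $Z$.

\smallskip

{\it Step 3: strong convergence of the gradient.} Let $\hat H$ be the piecewise affine interpolation in time of the $H_k$; in the static case let $\hat H:=0$. After decreasing $s>1$, it is bounded in $L^s((-2,2)\times B)$. By Step 2, its weak limit $H_\infty$ in $Z$ is a bounded function. We apply the div-curl lemma, Theorem \ref{thm:divcurl}, to the space-time fields
\[
\mathbf a:=(\hat H,-\nabla P),\qquad\mathbf b:=(0,\hat V).
\]
By Lemma \ref{lem:local}(2), or by Lemma \ref{lem:local}(3) in the static case,
\begin{equation}\label{eq:onesided}
\langle\dive\mathbf a,\vphi\rangle\le C\iint\vphi S+o(1)\Lip(\vphi)
\end{equation}
for all Lipschitz $\vphi\ge0$ with compact support in $(-2,2)\times B$. Fix a cutoff $\zeta$ of this kind which equals $1$ on $Z$. For $\vphi\in W^{1,\infty}_0(Z)$, we test \eqref{eq:onesided} with $\|\vphi\|_\infty\zeta\pm\vphi$ and obtain
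\[
|\langle\dive\mathbf a,\vphi\rangle|\le C\|\vphi\|_\infty+o(1)\Lip(\vphi).
\]
By the Arzel\`a--Ascoli theorem, $\dive\mathbf a$ converges in the norm of $W^{1,\infty}_0(Z)^*$.

The spatial components of $\curl\mathbf b$ tend to zero in this norm, since $\hat V-\nabla P\to0$ in $L^1(Z)$. The other components are those of $\partial_t\hat V$. They tend to zero as well: replace $\hat V$ by $V$, and apply Lemma \ref{lem:local}(1) to the components of $\vphi(t,\cdot)\nabla\Phi_i$ at each jump time $t$. Finally $\mathbf a\cdot\mathbf b$ is bounded in $L^s$, hence equi-integrable.

We conclude that $\int_Z\nabla P\cdot\hat V\to\int_Z|\nabla P_\infty|^2$. The integral $\int_Z|\hat V|^2$ has the same limit, so $\hat V\to\nabla P_\infty$ in $L^2(Z)$ and $\nabla P\to\nabla P_\infty$ in $L^1(Z)$. By Step 2, $\nabla p\to\nabla\pi$ in measure on $Z\cap\{\Sigma>0\}$. Since $\int_Z\rho^i|\nabla(p+\Phi_i)|\to0$, Egorov's theorem gives $\varrho^i\nabla(\pi+\Psi_i)=0$.

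\smallskip

{\it Step 4: convexity.} In the limit, \eqref{eq:onesided} reads $\partial_tH_\infty-\Delta P_\infty\le C\Sigma$ in $Z$. Testing in time, we see that $\Delta P_\infty$ is bounded below in $B'$. On the open set $\{\pi>-\omega\}$, the function $\pi$ is a smooth increasing function of the Lipschitz function $P_\infty$. So $\Delta\pi$ is locally bounded below there.

Let a quadratic polynomial $\psi$ touch $W:=\pi+\Psi$ from above at $x\in B'$. If $\pi(x)>-\omega$, then $\Sigma>0$ near $x$, so $\nabla W$ is a.e. one of the gradients of the convex functions $\Psi-\Psi_i$. Lemma \ref{lem:rigid} gives $D^2\psi\ge0$. If $\pi(x)=-\omega$, then $\psi$ also touches the convex function $\Psi-\omega$ from above, and again $D^2\psi\ge0$. This property characterizes convex functions \cite[Lemma 1]{ALL}.
\end{proof}

\subsection{Large time behavior for general potentials}\label{sec:general}

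\begin{corollary}\label{cor:quiet}
Consider a sequence of discrete solutions and times $t_n\ge4$ such that
\[
\int_{t_n-4}^{t_n+4}\int_\Om D+\int_\Om D(t_n)\to0.
\]
Along a subsequence, the densities at time $t_n$ converge weakly in $L^1(\Om)$ to a stable equilibrium, and the pressures converge in $L^1_{\rm loc}(\Om)$ to its pressure $p$. Moreover $p+\Phi$ is locally convex.
\end{corollary}

\begin{proof}
The densities are equi-integrable and $P(t_n)$ is bounded in $L^1(\Om)$. For $m<\infty$ this follows from \eqref{eq:L2m}. For $m=\infty$ it follows from \eqref{eq:gradP} and Poincar\'e's inequality, since the pressure either has mean zero or vanishes on a set of measure at least $|\Om|-\sum_iM_i>0$. We apply Proposition \ref{prop:compact} with $r=1$ and $\bar p=0$. The limit $p$ is Lipschitz in $\Om$, because $\nabla p\in\{0,-\nabla\Phi_1,\dots,-\nabla\Phi_N\}$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
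For a fixed discrete solution the first claim follows from \eqref{eq:energy} and Corollary \ref{cor:quiet}. Let $\br$ be the limit of $\br^{\tau_j}$, and suppose that $\br_{t_n}$ converges weakly for some $t_n\to\infty$. By Helly's theorem we may assume that $t\mapsto\cE(\br^{\tau_j}_t)$ converges pointwise to a bounded nonincreasing function. So we can choose $j_n$ such that $\br^{\tau_{j_n}}_{t_n}$ has the same limit as $\br_{t_n}$, and such that the energy lost by $\br^{\tau_{j_n}}$ between $t_n-6$ and $t_n+5$ tends to zero. By \eqref{eq:energy}, after moving $t_n$ by less than $1$ we are in the situation of Corollary \ref{cor:quiet}. This does not change the limit, by Lemma \ref{lem:local}(1).

Conversely, let $\Om$ be convex and let \eqref{eq:stable} hold. For small $\tau$ the function $p+\Gamma_i(\cdot,y)$ is convex, and for $\rho^i$-a.e. $y$ its gradient vanishes at $y$. Thus $Q_ip=p+\Phi_i$ holds $\rho^i$-a.e., and the lower bound in the proof of Lemma \ref{lem:opt} is $\mathcal J(p)=\cE(\br)$. So $\br$ is a fixed point.
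\end{proof}

\begin{corollary}\label{cor:curves}
Suppose that, for each $i$, almost every pair of points of $\Om$ is joined by a $C^2$ curve in $\Om$ along which $\Phi_i$ and all the $\Phi_i-\Phi_j$ are convex. Then every accumulation point in Theorem \ref{thm:stable} minimizes $\cE$. This applies to $\Phi_1=|x|^2$ and $\Phi_2=2|x|^2$ in a ball centered at the origin, if $d\ge2$.
\end{corollary}

\begin{proof}
Let $\br$ be a stable equilibrium. Let $\xi:[0,1]\to\Om$ be such a curve, starting at a point where $\nabla(p+\Phi_i)=0$, and put $g:=(p+\Phi_i)\circ\xi$. This function is semiconvex. The extreme points of the subdifferential of $p$ belong to $\{0,-\nabla\Phi_1,\dots,-\nabla\Phi_N\}$. Hence $g'$ agrees a.e. with the derivative of one of the convex functions $\Phi_i\circ\xi$ and $(\Phi_i-\Phi_j)\circ\xi$. By Lemma \ref{lem:rigid}, $g$ is convex, so $g(1)\ge g(0)$. Thus $\rho^i$ is concentrated on the minimum set of $p+\Phi_i$, and every competitor $\boldsymbol\sigma$ satisfies
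\[
\cE(\boldsymbol\sigma)-\cE(\br)\ge\sum_i\int(p+\Phi_i)(\sigma^i-\rho^i)\ge0.
\]
In the example one uses curves which avoid the origin and along which $|x|^2$ is affine.
\end{proof}

\section{Exponential sorting}\label{sec:exp}

In this section we assume \eqref{hyp} and write $W:=p+\Phi$, so that $v^i=\nabla W-c_i$. We first exclude the saturated case. It is simpler, and Section \ref{sec:end} lists the changes it requires.

\subsection{The equilibrium}
Given affine functions $\ell_i(x)=c_i\cdot x+C_i$, put $\Lambda:=\max_i\ell_i$ and $u:=\Lambda-\Phi$. For every $\br$,
\begin{equation}\label{eq:dual}
\cE(\br)=\sum_iC_iM_i-\int_\Om f^*(u)+\int_\Om J,\qquad J:=f(S)+f^*(u)-uS+\sum_i\rho^i(\Lambda-\ell_i)\ge0.
\end{equation}
In particular $\cE(\br)-\min\cE\le\int_\Om J$, for any choice of the constants $C_i$. Let $\cQ$ be the family of all functions $\max\{\Phi,\ell_1,\dots,\ell_N\}$. They are convex and uniformly Lipschitz on $\Om$.

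Let $(\br_*,p_*)$ be a limit given by Corollary \ref{cor:quiet}. Then $W_*:=p_*+\Phi$ is convex, and $\nabla W_*=c_i$ holds $\rho^i_*$-a.e. Let $\ell_i^*$ be the largest affine minorant of $W_*$ with slope $c_i$. The density $\rho_*^i$ is concentrated on $\{W_*=\ell_i^*\}$, and $S_*>0$ where $p_*>0$. Hence
\[
W_*=\max\{\Phi,\ell_1^*,\dots,\ell_N^*\}\in\cQ.
\]
With $\ell_i=\ell_i^*$, the integrand $J$ vanishes for $\br_*$. So $\br_*$ is a minimizer, and $J=0$ for every minimizer. This forces $\rho^i=\beta(u_+)\one_{\{u>0,\ \ell_i^*=\Lambda\}}$ a.e.; here we use that the $c_i$ are distinct and that $\{u=0\}$ is a null set if $m=\infty$. Thus $\br_*$ is the unique minimizer. The pressure $p_*$ is unique too: for $m=\infty$ it is determined by $\nabla p_*=-\sum_i\rho_*^i\nabla\Phi_i$ and $\min p_*=0$.

Since $M_i>0$, there are $b,r_0>0$ and balls $B_i$ of radius $r_0$ whose concentric doubles satisfy $2B_i\Subset\Om$ and
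\begin{equation}\label{eq:core}
\ell_i^*-\Phi\ge4b\qquad\text{and}\qquad\ell_i^*-\ell_j^*\ge4b\ \ (j\ne i)\qquad\text{on }2B_i.
\end{equation}

\subsection{Good points}
Fix a discrete solution and $T\ge6$, and put
\[
\delta:=\int_{T-5}^{T+5}\int_\Om D.
\]
Let $\eta>0$ be small, and write $Z_r(t,x):=(t-r,t+r)\times B(x,r)$.

\begin{definition}
A point $x\in\Om$ with $S(t,x)>0$ is \emph{good} at time $t\in(T-1,T+1)$ if $p(t,\cdot)$ is differentiable at $x$, if $\sum_i\rho^i|v^i|^2\le\eta S$ at $(t,x)$, and if for all $r\in(0,2]$
\[
\int_{B(x,r)}D(t)\le\eta\int_{B(x,r)}S(t)\qquad\text{and}\qquad\iint_{Z_r(t,x)}D\le\eta\iint_{Z_r(t,x)}S.
\]
The other points of $\{S(t)>0\}$ are \emph{bad}. At a good point there is exactly one $i$ with $|\nabla W-c_i|^2\le\eta$. We call it the \emph{type} of the point.
\end{definition}

By the maximal inequality \eqref{eq:max}, applied in space and in space-time, there is a time $t\in(T-1,T+1)$ at which
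\begin{equation}\label{eq:goodtime}
\int_\Om D+\eta\int_{\rm bad}S\le C\delta,
\end{equation}
with $C$ independent of $\eta$. We fix such a $t$. Functions without a time argument are evaluated at this time.

\begin{lemma}\label{lem:growth}
If $\eta$ is small, then for every good point $x$ and every $r\in(0,2]$,
\[
\fint_{B(x,r)\cap\Om}\Big(S+\frac{|P-P(x)|}r\Big)\le C\beta(p(x)+r).
\]
If moreover $r\ge\tau$, then $\int_{B(x,r)}S(t')\le Cr^d\beta(p(x)+r)$ whenever $|t'-t|<r$.
\end{lemma}

\begin{proof}
The sets $B(x,r)\cap\Om$ are convex, with measure comparable to $r^d$. Let $A(r)$ be the mean of $P$ over such a set. Poincar\'e's inequality, \eqref{eq:gradP} and the definition of a good point give
\begin{equation}\label{eq:poinc}
|A(r)-A(r/2)|\le C\fint_{B(x,r)\cap\Om}|P-A(r)|\le Cr\fint_{B(x,r)\cap\Om}S.
\end{equation}
For $m=\infty$ we have $S\le1$, and the lemma follows by summing over dyadic radii.

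For $m<\infty$ the mean of $S$ is at most $A(r)^{1/m}$, so \eqref{eq:poinc} implies $A(r)^{1-1/m}\le A(r/2)^{1-1/m}+Cr$. Summation gives $A(r)^{1-1/m}\le C(p(x)+r)$, which bounds the mean of $S$. Summing \eqref{eq:poinc} then bounds the mean of $|P-P(x)|$.

Let $\mathcal N(r):=r^{-d}\beta(p(x)+r)^{-1}\sup_{|t'-t|<r}\int_{B(x,r)}S(t')$. For $\tau\le r\le1$, take a cutoff between $B(x,r)$ and $B(x,2r)$, and sum the second inequality of Lemma \ref{lem:local}(1) over the steps between $t$ and $t'$. This gives
\[
\int_{B(x,r)}S(t')\le2\int_{B(x,2r)}S(t)+\frac Cr\iint_{Z_{2r}(t,x)}D.
\]
Hence $\mathcal N(r)\le C+C\eta\,\mathcal N(2r)$. Since $\mathcal N\le C$ on $[1,2]$, iteration concludes the proof when $C\eta\le1/2$.
\end{proof}

For $A\subset\Om$, $x\in\Om$ and $s\in(0,1]$, put $A^{x,s}:=x+s(A-x)\subset\Om$. We write
\[
F\approx_\e G\ \text{ on }A^{x,s}
\]
if $|F-G|\le\e s$ on $A^{x,s}$ outside a set of measure at most $\e s^d$.

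\begin{lemma}\label{lem:approx}
Let $\e>0$. If $\eta$ and $\delta$ are small enough, then $W\approx_\e W_*$ on $\Om$ (with $s=1$) and $\fint_{B_i}|W-W_*|\le\e$ for all $i$. Moreover, for every good point $x$ and every $s\in(0,1]$, there is $q\in\cQ$ with $W\approx_\e q$ on $\Om^{x,s}$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:goodtime}, Corollary \ref{cor:quiet} and the uniqueness of $p_*$. Applied with a smaller $\e$, it also gives the second statement when $r:=s\diam\Om>1/4$.

Suppose that the second statement fails along a sequence with $\eta\to0$ and $r\le1/4$. We may assume that $x\to x_\infty\in\overline\Om$. Rescale around $(t,x)$ at scale $r$, with $\bar p:=p(x)$. The set $\Om^{x,s}$ becomes $(\Om-x)/\diam\Om$. By Lemma \ref{lem:growth} and the definition of a good point, Proposition \ref{prop:compact} applies on the convex set $U:=(\Om-x_\infty)/\diam\Om$.

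The limit $\pi+\Psi$ is convex. It is at least $\Psi-\omega$, and where it is larger its gradient is a.e. one of the $c_i$. As for $W_*$, it follows that $\pi+\Psi=\max\{\Psi-\omega,\max_i(c_i\cdot y+C_i)\}$ for some constants $C_i$. Define $q\in\cQ$ by
\[
q(x+ry):=\max\Big\{\Phi(x+ry),\ W(x)+r\max_i(c_i\cdot y+C_i)\Big\}.
\]
Then $r^{-1}(W-q)(x+ry)\to0$ locally in measure on $U$, which is a contradiction.
\end{proof}

\subsection{The cone property}
A good point of type $i$ is joined to the ball $B_i$ by a cone on which $W$ is almost affine, at every scale. Note first that if $|W-W_*|(x)\le b$, $z\in2B_i$ and $y=x+s(z-x)$ with $s\in[0,1]$, then
\begin{equation}\label{eq:above}
W(x)+c_i\cdot(y-x)-\Phi(y)\ge(1-s)p(x)+3bs.
\end{equation}
Indeed, the left-hand side is concave in $s$. It equals $p(x)$ at $s=0$, and at $s=1$ it equals $(W-\ell_i^*)(x)+(\ell_i^*-\Phi)(z)\ge3b$.

\begin{lemma}\label{lem:cone}
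Let $\e>0$. If $\eta$ and $\delta$ are small enough, then every good point $x$ of type $i$ satisfies
\[
|W-W_*|(x)\le\e,\qquad(W_*-\ell_i^*)(x)\le\e,
\]
and $W\approx_\e W(x)+c_i\cdot(\,\cdot-x)$ on $(2B_i)^{x,s}$ for every $s\in(0,1]$.
\end{lemma}

\begin{proof}
Let $s_n:=2^{-n}$ and let $\e_1\ll\e$. Lemma \ref{lem:approx}, with a tolerance much smaller than $\e_1^d$, gives functions $q_n\in\cQ$ approximating $W$ on $\Om^{x,s_n}$, with $q_0=W_*$. For uniformly Lipschitz functions on these convex sets, closeness in measure implies uniform closeness. Hence
\[
|q_n-q_{n+1}|\le\e_1s_{n+1}\quad\text{on }\Om^{x,s_{n+1}}.
\]
Since $W$ is differentiable at $x$ and $|\nabla W(x)-c_i|^2\le\eta$, we also have $|q_n-W(x)-c_i\cdot(\,\cdot-x)|\le\e_1s_n$ on $\Om^{x,s_n}$ for large $n$. Summing, we get $|q_n(x)-W(x)|\le\e_1s_n$ for all $n$. The case $n=0$ is the first claim.

Fix $z\in2B_i$, and consider the convex functions and the numbers
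\[
F_n(s):=q_n(x+s(z-x))-W(x)-s\,c_i\cdot(z-x),\qquad \alpha_n:=\frac{F_n(s_n)}{s_n}.
\]
Let $\Xi:=\{(c_j-c_i)\cdot(z-x):1\le j\le N\}$. By the pigeonhole principle there is $\sigma\in\{4\e_1,4^2\e_1,\dots,4^{N+1}\e_1\}$ such that no element of $\Xi$ has absolute value in $(\sigma,4\sigma)$.

Let $\xi_n$ be the right derivative of $F_n$ at $s_{n+1}$. We know that $|F_n(0)|\le2\e_1s_{n+1}$ and that $F_n(s_{n+1})\ge(\alpha_{n+1}-\e_1)s_{n+1}$. By convexity,
\[
\xi_n\ge\alpha_{n+1}-3\e_1,\qquad \alpha_n\ge\tfrac12(\alpha_{n+1}-\e_1+\xi_n).
\]
Suppose that $\alpha_{n+1}\ge-2\sigma$. Since $\sigma<b$, \eqref{eq:above} shows that $q_n>\Phi$ at $x+s_{n+1}(z-x)$, so $\xi_n\in\Xi$. As $\xi_n>-4\sigma$, we get $\xi_n\ge-\sigma$, and hence $\alpha_n\ge-2\sigma$. If in addition $\alpha_{n+1}\ge2\sigma$, then $\xi_n>\sigma$. So $\xi_n\ge4\sigma$, and hence $\alpha_n\ge2\sigma$.

For large $n$ we have $|\alpha_n|\le\e_1$, so the first implication gives $\alpha_n\ge-2\sigma$ for all $n$. Also $\alpha_0=(\ell_i^*-W)(x)\le\e_1$, so the second gives $\alpha_n<2\sigma$ for all $n$. The lower bound on $\alpha_0$ yields the second claim. Finally, $|F_n|\le3\sigma s_n$ at the three points $0$, $s_n/2$ and $s_n$. By convexity $|F_n|\le C\e_1s_n$ on $[0,s_n]$. This holds for every $z\in2B_i$, and it gives the last claim for $s\in(s_{n+1},s_n]$.
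\end{proof}

\subsection{The dissipation controls the energy}

\begin{proposition}\label{prop:PL}
There is $C$ such that every discrete solution satisfies, for all $T\ge6$,
\[
\cE(\br^\tau_{T+1})-\cE(\br_*)\le C\int_{T-5}^{T+5}\int_\Om D.
\]
\end{proposition}

\begin{proof}
Since the energy is nonincreasing, it suffices to estimate it at the time $t$ of \eqref{eq:goodtime}. We fix $\e\le b/2$ small, depending only on the geometry. We then fix $\eta$ and $\delta_0$ such that Lemmas \ref{lem:approx} and \ref{lem:cone} hold when $\delta\le\delta_0$. From now on $C$ may depend on these numbers. If $\delta>\delta_0$, then \eqref{eq:L2m} bounds the excess energy by $C(1+\delta)\le C\delta$. So let $\delta\le\delta_0$.

On $\{S>0\}$ put $e:=\min_i|\nabla W-c_i|+\one_{\rm bad}$. By \eqref{eq:goodtime},
\begin{equation}\label{eq:err}
\int_\Om Se^2\le C\delta.
\end{equation}
At a good point of type $i$ we have $|\nabla W-c_i|=e$. At a.e. bad point we have $|\nabla W-c_i|\le Ce$ for every $i$. To handle the degeneracy of the weight $S$, we introduce for each level $\lambda\in[0,b]$
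\[
W_\lambda:=\max\{p,\lambda\}+\Phi,\qquad h_\lambda:=\cM\big(e\one_{\{p>\lambda\}}\big),\qquad R_\lambda(x):=\int_\Om\frac{h_\lambda(y)}{|x-y|^{d-1}}\dd y,
\]
where $\cM$ is the Hardy--Littlewood maximal operator. By \eqref{eq:riesz},
\begin{equation}\label{eq:RH1}
\|R_\lambda\|^2_{H^1(\Om)}\le C\int_{\{p>\lambda\}}e^2.
\end{equation}

{\it Step 1: the cones contain a single phase.} We claim that
\begin{equation}\label{eq:incone}
|\nabla W_\lambda(y)-c_i|+\one_{\{p(y)\le\lambda\}}\le Ch_\lambda(y)
\end{equation}
for a.e. $y\in B_i$, and also for a.e. $y\in\bigcup_{0<s\le1}B_i^{x,s}$ if $x$ is good of type $i$ and $p(x)\ge\lambda$.

Let $y\in B_i^{x,s}$, with $s=1$ in the first case. Then $B(y,r_0s)\subset(2B_i)^{x,s}$. On this ball, outside a set of measure $\e s^d$, the function $W$ is within $\e s$ of an affine function of slope $c_i$, and $p\ge\lambda+bs$. In the first case this follows from Lemma \ref{lem:approx} and \eqref{eq:core}, and in the second from Lemma \ref{lem:cone} and \eqref{eq:above}.

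Suppose that $y$ is good of type $j$. With $s':=sr_0/\diam\Om$, the ball $(2B_j)^{y,s'}$ lies in $B(y,r_0s)$. By Lemma \ref{lem:cone}, $W$ is also close there to an affine function of slope $c_j$. For small $\e$ this forces $j=i$. Thus \eqref{eq:incone} holds a.e. where $p>\lambda$.

Suppose now that $p(y)\le\lambda$. The function $w:=(p-\lambda)_+$ vanishes at $y$. Its mean over $B(y,\theta s)$ is at least $bs/2$, provided that $\theta\le r_0$ and $\e\ll\theta^d$. Moreover $|\nabla w|\le L+e\one_{\{p>\lambda\}}$, where $L:=\max_j\|\nabla\Phi_j\|_{L^\infty(\Om)}$. By \eqref{eq:pointwise} we get $b/2\le C\theta(L+h_\lambda(y))$. We choose $\theta$ so small that this implies $h_\lambda(y)\ge1$. Since $\nabla W_\lambda=\nabla\Phi$ a.e. on $\{p\le\lambda\}$, the claim follows.

\smallskip

{\it Step 2: pointwise bounds.} Let $\ell_i$ be the affine function of slope $c_i$ which has the same mean as $W_b$ on $B_i$. By Lemma \ref{lem:approx} we have $|\ell_i-\ell_i^*|\le\e$, so $\ell_i-\Phi\ge3b$ on $B_i$. Poincar\'e's inequality and \eqref{eq:incone} at the level $b$ give, for all $x\in\Om$,
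\begin{equation}\label{eq:mean}
\fint_{B_i}|W_\lambda-\ell_i|\le\fint_{B_i}\big(|W_b-\ell_i|+b\one_{\{p\le b\}}\big)\le C\int_\Om h_b\le CR_\lambda(x).
\end{equation}
We integrate \eqref{eq:incone} along the segments from $B_i$ to $x$. By \eqref{eq:rays} and \eqref{eq:mean},
\begin{equation}\label{eq:upper}
W(x)-\ell_i(x)\le CR_\lambda(x)\qquad\text{if $x$ is good of type $i$ and }p(x)\ge\lambda.
\end{equation}
In the other direction we claim that
\begin{equation}\label{eq:lower}
\ell_j(x)-W_\lambda(x)\le CR_\lambda(x)\qquad\text{for all $j$ and all }x\in\Om.
\end{equation}
Put $G:=\min\{(\ell_j-W_\lambda)_+,b\}$. Let us check that $\nabla G(y)\cdot(y-z)\le Ch_\lambda(y)|y-z|$ for a.e. $y\in\Om$ and all $z\in B_j$. Only the set $\{0<G<b\}$ matters.
\begin{itemize}
\item If $p(y)>\lambda$ and $y$ is bad, or good of type $j$, then $|\nabla G(y)|\le Ce(y)$.
\item If $p(y)>\lambda$ and $y$ is good of type $k\ne j$, then $|\nabla G(y)-(c_j-c_k)|=e(y)$. By \eqref{eq:core} and Lemma \ref{lem:cone},
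\[
(c_j-c_k)\cdot(y-z)=(\ell_j^*-\ell_k^*)(y)-(\ell_j^*-\ell_k^*)(z)\le(W_*-\ell_k^*)(y)-4b<0.
\]
\item If $p(y)\le\lambda$, then $(\ell_j-\Phi)(y)<2b<(\ell_j-\Phi)(z)$. By concavity, $\nabla G(y)\cdot(y-z)=\nabla(\ell_j-\Phi)(y)\cdot(y-z)\le0$.
\end{itemize}
Integrating along the segments from $B_j$ to $x$, we obtain $G(x)\le CR_\lambda(x)$ from \eqref{eq:rays} and \eqref{eq:mean}. Since $\ell_j-W_\lambda\le\ell_j-\Phi\le C$, this proves \eqref{eq:lower}.

\smallskip

{\it Step 3: the energy.} We use \eqref{eq:dual} with the functions $\ell_i$ of Step 2. Let $\nu$ be the measure $\beta'(\lambda)\dd\lambda$ on $[0,\infty)$ if $m<\infty$, and the Dirac mass at $0$ if $m=\infty$. For finite $m$,
\begin{equation}\label{eq:cake}
f(S)+f^*(u)-uS=\int\Big((u-\lambda)_+\one_{\{p\le\lambda\}}+(\lambda-u)_+\one_{\{p>\lambda\}}\Big)\dd\nu(\lambda),
\end{equation}
while for $m=\infty$ the left-hand side equals $(1-S)u_++Su_-$. So in both cases
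\[
J\le\int(u-\lambda)_+\one_{\{p\le\lambda\}}\dd\nu+J',\qquad\text{where }0\le J'\le f(S)+CS.
\]
At a good point of type $i$ we have $\rho^j\le CD$ for $j\ne i$, and therefore
\[
J'\le CD+\int\big((\lambda+\Phi-\ell_i)_++\Lambda-\ell_i\big)\one_{\{p\ge\lambda\}}\dd\nu.
\]

The bad points contribute at most $C\delta$ to $\int J'$. For $m=\infty$ this is \eqref{eq:goodtime}. For $m<\infty$, Lemma \ref{lem:cone} provides a constant $K$ such that $\{P>K\}$ consists of bad points. We may take $K$ so large that this set has measure at most $|\Om|/2$. Then $f(S)\le CS+C(P-K)_+$, and Poincar\'e's inequality and \eqref{eq:gradP} give
\[
\int_\Om(P-K)_+\le C\int_{\rm bad}(S+D)\le C\delta.
\]

In the remaining terms only levels in a fixed interval $[0,C_0]$ occur, because $u$ is bounded and $p$ is bounded at good points. Put $R_\lambda:=R_b$ for $\lambda>b$. If $p\le\lambda<u$ and $\Lambda=\ell_j$, then \eqref{eq:lower} gives $0<\ell_j-\Phi-\lambda\le CR_\lambda$. At a good point of type $i$ with $p\ge\lambda$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give $\lambda+\Phi-\ell_i\le CR_\lambda$ and $\Lambda-\ell_i\le CR_\lambda$. Hence
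\[
\int_\Om J\le C\delta+C\int_{[0,C_0]}\ \sum_g\int_{\{|g|\le CR_\lambda\}}|g|\dd x\dd\nu(\lambda),
\]
where $g$ runs over the functions $\ell_j-\ell_i$ with $j\ne i$, and the functions $\ell_j-\Phi-\lambda$.

We estimate the inner integrals by Lemma \ref{lem:trace}. For $g=\ell_j-\ell_i$ we take $X=c_j-c_i$. For $g=\ell_j-\Phi-\lambda$ with $\lambda\le b$ we take $X(x)=z_j-x$, where $z_j$ is the center of $B_j$. Concavity gives $X\cdot\nabla g\ge g(z_j)-g\ge b$ on $\{|g|<b\}$. In these cases the inner integral is at most $C\|R_\lambda\|_{H^1}^2$. For $g=\ell_j-\Phi-\lambda$ with $\lambda>b$ we integrate in $\lambda$ first. As $\nu$ has a bounded density on $(b,C_0]$, the result is at most $C\int_\Om R_b^2$. By \eqref{eq:RH1} and \eqref{eq:err}, we conclude that
\[
\int_\Om J\le C\delta+C\int_\Om e^2\,\nu\big(\{\lambda\le C_0:\min\{\lambda,b\}<p\}\big)\dd x\le C\delta+C\int_\Om Se^2\le C\delta.\qedhere
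\]
\end{proof}

\subsection{Conclusion}\label{sec:end}
In the saturated case there is no vacuum, and Proposition \ref{prop:PL} holds by the same proof with the following deletions. In \eqref{eq:dual} we replace $f^*(u)$ by $u$, so that $J=\sum_i\rho^i(\Lambda-\ell_i)$. We omit $\Phi$ from the maxima defining $\cQ$ and $W_*$, and we omit the first condition in \eqref{eq:core}. Inequality \eqref{eq:above} is not needed, because every slope $\xi_n$ in Lemma \ref{lem:cone} now belongs to $\Xi$. In the last proof there are no levels: we use $W$, $\cM e$ and $\ell_j-W$ in place of $W_\lambda$, $h_\lambda$ and $G$. The cases $p\le\lambda$ disappear, and only the functions $g=\ell_j-\ell_i$ occur.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $E(t):=\cE(\br^\tau_t)-\cE(\br_*)$, which is nonincreasing. Proposition \ref{prop:PL} and \eqref{eq:energy} give $E(T+5)\le C(E(T-6)-E(T+5))$ for $T\ge6$. Thus
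\[
E(t+11)\le\frac C{C+1}E(t)\qquad\text{for all }t\ge0,
\]
which is the exponential decay.

For the densities, note that $E=\int_\Om J$ when $\ell_i=\ell_i^*$. For small $s>0$ the slabs $\{|\ell_i^*-\ell_j^*|\le s\}$ have measure at most $Cs$. Outside the saturated case so do the sets $\{|\ell_i^*-\Phi|\le s\}$, by concavity along the rays from the center of $B_i$. Formula \eqref{eq:cake}, or its analogue for $m=\infty$, then gives $\|S-S_*\|_{L^1}\le E/s+Cs^\theta$ for some $\theta\in(0,1]$. Outside the slabs, the mass of $\rho^i$ in $\{\ell_i^*<\Lambda\}$ is at most $E/s$. Since $S_*$ is bounded, we obtain
\[
\sum_i\|\rho^i-\rho^i_*\|_{L^1(\Om)}\le C\big(E/s+s^\theta\big).
\]
The choice $s=\sqrt E$ gives exponential convergence in $L^1$. Both estimates pass to continuum limits by lower semicontinuity.
\end{proof}

\appendix

\section{Analytic toolbox}\label{sec:app}

We use the following form of the div-curl lemma.

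\begin{theorem}[\cite{CDM}]\label{thm:divcurl}
Let $Z\subset\R^n$ be a bounded Lipschitz domain and let $1<s<\infty$. Suppose that $\mathbf a_k\rightharpoonup\mathbf a$ in $L^s(Z;\R^n)$, that $\mathbf b_k\rightharpoonup\mathbf b$ in $L^{s'}(Z;\R^n)$, and that $\mathbf a_k\cdot\mathbf b_k$ is equi-integrable. If $\dive\mathbf a_k\to\dive\mathbf a$ and $\curl\mathbf b_k\to\curl\mathbf b$ in the norm of $W^{1,\infty}_0(Z)^*$, then $\mathbf a_k\cdot\mathbf b_k\rightharpoonup\mathbf a\cdot\mathbf b$ in $L^1(Z)$.
\end{theorem}

Let $\mu_1,\mu_2$ be finite measures on a finite-dimensional normed space. Besicovitch's covering theorem \cite[\S2.8]{Fed} gives
\begin{equation}\label{eq:max}
\mu_1\big(\{x:\ \mu_2(B(x,r))>\eta\,\mu_1(B(x,r))\text{ for some }r\le2\}\big)\le\frac C\eta\|\mu_2\|,
\end{equation}
where $C$ depends only on the space.

The maximal operator $\cM$ is bounded on $L^2(\R^d)$, and the Riesz potential of order one gains one derivative \cite{Ste}. So for $h\in L^2(\R^d)$,
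\begin{equation}\label{eq:riesz}
\Big\|\int_\Om\frac{\cM h(y)}{|\cdot-y|^{d-1}}\dd y\Big\|_{H^1(\Om)}\le C\|h\|_{L^2}.
\end{equation}
We also use two consequences of integration along rays. If $w$ is Lipschitz on $B(y,r)$, then
\begin{equation}\label{eq:pointwise}
\Big|w(y)-\fint_{B(y,r)}w\Big|\le Cr\sup_{r'\le r}\fint_{B(y,r')}|\nabla w|.
\end{equation}
If $\Om$ is convex, $B\subset\Om$ is a ball, $x\in\Om$ and $h\ge0$, then
\begin{equation}\label{eq:rays}
\fint_B\int_{[z,x]}h\dd\mathcal H^1\dd z\le\frac{C(\diam\Om)^d}{|B|}\int_\Om\frac{h(y)}{|x-y|^{d-1}}\dd y.
\end{equation}

\begin{lemma}\label{lem:trace}
Let $g$ be Lipschitz on $\Om$, and let $X$ be an affine vector field such that $X\cdot\nabla g\ge b'>0$ a.e. on $\{|g|<b'\}$. Then every nonnegative $R\in H^1(\Om)$ satisfies
\[
\int_{\{|g|\le R\}}|g|\dd x\le C(\Om,X,b')\|R\|^2_{H^1(\Om)}.
\]
\end{lemma}

\begin{proof}
On $\{b'\le|g|\le R\}$ we have $|g|\le R^2/b'$. For the rest, let $\psi:={\rm sign}(g)\min\{|g|,2R,b'\}^2$, so that $|\psi|\le4R^2$. On $A:=\{|g|<\min\{2R,b'\}\}$ we have $X\cdot\nabla\psi\ge2b'|g|$, and a.e. outside $A$ we have $|\nabla\psi|\le8R|\nabla R|$. The divergence theorem for $\psi X$ gives
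\[
2b'\int_A|g|\le C\int_\Om\big(R^2+R|\nabla R|\big)+C\int_{\partial\Om}R^2.
\]
The trace inequality concludes the proof.
\end{proof}

\end{document}
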